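# Second-Order Capacity of the Symmetric MIMO Interfering Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-SNR capacity of the symmetric $G$-cell $K$-user $M\times N$ MIMO interfering broadcast channel (IBC) with constant coefficients. Liu and Yang divided the antenna configurations into two regions by comparing the decomposition and proper degrees-of-freedom (DoF) bounds. They gave the DoF in Region II and in part of Region I. For every $(G,K,M,N)$ and almost every channel, we determine the DoF $d^*$ and the order of the next term of the capacity. Throughout Region I, the capacity per user at power $P$ is
$$\frac{MN}{M+KN}\log P-\Theta\big((\log P)^{m/(m+1)}\big).$$
Here $m$ counts the cross-channel parameters that no change of basis can remove, and $m-1$ is an explicit multiple of the difference between the two DoF bounds. In Region II the capacity per user is $d^*\log P+O(1)$, except in two boundary configurations, where the loss is $\Theta(\sqrt{\log P})$. The same results hold in the uplink. They need neither spatial extensions nor channel variation.

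The upper-bound rests on a structure theorem for codes that nearly attain a Brascamp–Lieb inequality. The matching scheme is real interference alignment with a bounded number of randomly scaled layers.

## I. Introduction

The DoF of a cellular network give the slope of its capacity against $\log P$. They do not say how far the capacity stays below that line. This distance matters for asymptotic interference alignment (IA) [2], [3], which reaches its DoF only through larger and larger constellations or symbol extensions.

For the MIMO interference channel, the three-user DoF were found in [4] under spatial normalization. With more users, the decomposition bound $MN/(M+N)$ is achievable [5]. Wang, Sun and Jafar [6] proved it optimal for many antenna ratios, and conjectured its optimality in most of the regime where it exceeds the proper bound.

For the MIMO-IBC, Sridharan and Yu [7] proved the decomposition bound optimal at finitely many ratios for each $(G,K)$. The main theorem of Liu and Yang [1] gives a piecewise linear DoF in Region II, with spatial extensions. In Region I it gives the decomposition bound, with a converse for a recursively defined set of ratios.

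Less is known beyond the DoF. Approximations within $O(1)$ exist for the three-user channel with equal antenna numbers greater than one [2], and for a class of SIMO channels [8]. Constant-gap results based on signal-scale alignment were obtained for the X channel, outside an outage set [9], and for two interfering multiple access channels [10].

These works leave three questions about the symmetric MIMO-IBC.

1. What are the DoF of a constant channel for all configurations?
2. When is the capacity within a bounded gap of the DoF line?
3. When the gap is unbounded, how fast does it grow?

We answer all three. The contributions are as follows.

1. We prove an upper-bound, valid for all codes, that lies $\Omega((\log P)^{m/(m+1)})$ below the DoF line throughout Region I. Thus the slow convergence of asymptotic IA is a property of the channel.
2. We give a scheme that matches this order. Its gap is bounded in all configurations where the upper-bound permits this, also when the DoF are fractional.
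3. We express $m$ through $d^{\mathrm{Decom}}-d^{\mathrm{Proper}}$. The proper bound, which originates in linear IA, therefore governs a term of the Shannon capacity.

Several ideas come from elsewhere. Stability, reflections and the count of parameters are standard in the theory of quiver representations, due to Bernstein–Gelfand–Ponomarev, Kac, King and Schofield; see [11]. Sun [12] recently combined this geometry with entropy inequalities and monomial alignment in distributed linear computation. Sumset inequalities were used for DoF bounds in [13]. The exponent $1/2$ for sums of one transcendental dilate is due to Konyagin and Łaba [14] and Conlon and Lim [15]. We adapt arguments of Petridis [16], Tao [17], and Geng and Nair [18] at the places indicated.

Section II describes the model and Section III states the results. Sections IV and V prove the upper-bound and the achievability, and Section VI concludes.

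*Notations:* Logarithms are natural, and $L=\log P$. Implied constants may depend on the channel and on fixed linear maps. They never depend on $P$, the block length $\ell$, or the code. "Almost every" (a.e.) refers to Lebesgue measure.

## II. System Model and Definition

### A. System Model

Each of $G\ge2$ cells has a base station (BS) with $M$ antennas and $K$ users with $N$ antennas each. We treat the downlink (MIMO-IBC) and the uplink (MIMO-IMAC) together.

The letters $a$ and $b$ denote a transmitter and a receiver, with $n_a$ and $n_b$ antennas. We write $a\sim b$ when they belong to different cells. A cell has $A$ transmit and $B$ receive antennas in total. Thus $(A,B)=(M,KN)$ in the downlink and $(A,B)=(KN,M)$ in the uplink.

Receiver $b$ of cell $i$ observes
$$Y_b=D_bX_{(i)}+T_bX+Z_b,\qquad T_bX=\sum_{a\sim b}H_{ba}X_a. \tag{1}$$
Here $X_{(i)}$ stacks the inputs of cell $i$, $X$ stacks all inputs, and $Z_b$ is unit complex Gaussian noise. The direct matrices $D_b$ of cell $i$ form a $B\times A$ matrix $D_{(i)}$. All matrices are complex, constant, and known to every node.

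Each user has an independent message, and each codeword has energy at most $\ell P$. Let $C_\Sigma(P)$ be the sum capacity and $C_{\rm sym}(P)$ the largest common rate. Then $C_{\rm sym}\le C_\Sigma/(GK)$.

### B. Related Notions

**1) Cross systems.** The collection $(H_{ba})_{a\sim b}$ is a *cross system* of type $(M,N)$. We allow $M=0$ or $N=0$. Two systems are *equivalent* if they differ by a change of basis at each node.

The graph $a\sim b$ is connected for $G\ge3$. For $G=2$ it has two *components*, each joining the transmitters of one cell to the receivers of the other.

An *aligned family* is a choice of subspaces $S_v\subseteq\mathbb C^{n_v}$, one at each node $v$, with $H_{ba}S_a\subseteq S_b$ for all $a\sim b$. Put
$$\theta(S)=\sum_{a\sim b}(n_a\dim S_b-n_b\dim S_a).$$
When $M,N>0$, this is a positive multiple of
$$\frac{\sum_b\dim S_b}{\sum_bn_b}-\frac{\sum_a\dim S_a}{\sum_an_a}.$$
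A system is *semistable* if $\theta\ge0$ for every aligned family. A component is *stable* if $\theta>0$ for every aligned family on it other than zero and the whole.

Transposing the matrices and passing to annihilators preserves $\theta$. These notions are therefore the same in both links.

**2) Typical points.** For nonzero $p\in\mathbb Z[x_1,\dots,x_m]$, let $\|p\|_1$ be the sum of the moduli of its coefficients. Its *size* is $t(p)=1+\deg p+\log\|p\|_1$. Call $f\in\mathbb C^m$ *typical* if $f_1\notin\mathbb R$ and, for some $C$,
$$|p(f)|\ge\exp\big(-C\,t(p)^{m+1}\big)\qquad\text{for all }p\ne0. \tag{2}$$
By a theorem of Amoroso [19] (see also [20]), a.e. point of $\mathbb C^m$ satisfies (2), and hence is typical.

**3) Entropy after rounding.** Let $\lfloor Y\rfloor$ round all real and imaginary parts of $Y$. Put $\hbar(Y)=H(\lfloor Y\rfloor)$. In conditional entropies, vectors in the condition are rounded too. Fixed linear maps act separately on each of the $\ell$ channel uses.

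An integer vector with $O(\ell)$ entries and mean-square norm $O(\ell)$ has entropy $O(\ell)$. Hence $\hbar(Y|W)=O(\ell)$ whenever $\mathbb E\|Y-EW\|^2=O(\ell)$ for a fixed linear map $E$. Shannon's inequalities can thus be applied to linear images as if there were no rounding, at a cost of $O(\ell)$ per step.

The same fact gives $h(Y+Z)=\hbar(Y)+O(\ell)$ for independent Gaussian noise $Z$ of fixed nonsingular covariance. Also, $\hbar(Y)\le r\ell L+O(\ell)$ if $Y$ has $r$ entries per channel use and $\mathbb E\|Y\|^2=O(\ell P)$.

Define $\iota(Y\|W)=\hbar(Y+W)-\hbar(W)$, where $Y$ and $W$ are taken independent. The following rules hold up to $O(\ell)$.

- **(R1)** $0\le\iota(Y_1\|W)\le\iota(Y_1+Y_2\|W)\le\iota(Y_1\|W)+\iota(Y_2\|W)$ for independent $Y_1,Y_2$.
- **(R2)** $\iota(Y\|W')\le\iota(Y\|W)+\iota(W\|W')$.
- **(R3)** $\iota(EY\|EW)\le\iota(Y\|W)$ for a fixed linear map $E$.
- **(R4)** $\iota((Y_1,Y_2)\|(W_1,W_2))\le\iota(Y_1\|W_1)+\iota(Y_2\|W_2)$ for independent $W_1,W_2$ and possibly dependent $Y_1,Y_2$.
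- **(R5)** $\iota(W\|Y)=\iota(Y\|W)+\hbar(W)-\hbar(Y)$.

Rules (R1) and (R2) follow from the submodularity inequality
$$H(Y+W+W')+H(W)\le H(Y+W)+H(W+W')$$
for independent variables; see [21]. Rule (R3) is data processing, (R4) is subadditivity, and (R5) is the definition.

## III. Second-Order Capacity

### A. DoF Bounds

The decomposition and proper bounds of [1] are
$$d^{\rm Decom}=\frac{MN}{M+KN},\qquad d^{\rm Proper}=\frac{M+N}{GK+1}.$$
Define
$$Q=M^2+KN^2-(G-1)KMN=(GK+1)(M+KN)\big(d^{\rm Proper}-d^{\rm Decom}\big).$$
Region I is $Q<0$, and Region II is $Q\ge0$.

If $Q=0$, the roots $x,y$ of $z^2-(G-1)Kz+K$ are positive integers with $1/x+1/y=G-1$. So there are just two boundary families: $G=3$, $K=1$, $M=N$; and $G=2$, $K=4$, $M=2N$.

For $Q>0$, consider the sequences of [1],
$$C_0^{\rm A}=\infty,\qquad C_n^{\rm A}=(G-1)K-K/C_{n-1}^{\rm A},\qquad C_n^{\rm B}=K/C_n^{\rm A},$$
stopped if $C_n^{\rm A}$ reaches zero. If $\rho_-\le M/N\le\rho_+$ are consecutive terms of one sequence, the quantity bound is
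$$d^{\rm Quan}=\min\Big\{\frac{M}{K+\rho_-},\ \frac{N}{1+K/\rho_+}\Big\}.$$
We put $d^*=d^{\rm Decom}$ for $Q\le0$ and $d^*=d^{\rm Quan}$ for $Q>0$.

Let $\nu=G$ for $G\ge3$ and $\nu=1$ for $G=2$. Define
$$m=\begin{cases}1-\nu Q,&\text{if }Q<0,\text{ or if }Q=0\text{ and }N=1,\\ 0,&\text{otherwise.}\end{cases} \tag{3}$$
A component has $\nu(G-1)KMN$ coefficients, and its changes of basis have $\nu(M^2+KN^2)$ parameters. When $m\ge1$, the integer $m$ is the first number minus the second, plus one.

**Lemma 1.** *The following hold for a.e. cross system.*

1. *If $Q\le0$, it is semistable. If $m\ge1$, its components are stable.*
2. *If $Q>0$, it is equivalent to a direct sum of one or two semistable systems with integer matrices. If there is one summand, $M/N$ is a term of one of the sequences above. If there are two, their antenna ratios are consecutive terms $\rho_-,\rho_+$.*
3. *If $m\ge1$, each component is equivalent to one in which $m$ coefficients form a typical point and all others are integers.*

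The proof is in the Appendix. We call the summands *pieces*. For $Q\le0$, the whole system is the only piece.

Let piece $j$ have $A_j$ transmit and $B_j$ receive dimensions per cell, with the pieces ordered by decreasing $A_j/B_j$. Then
$$Kd^*=\max_{0\le x_j\le1}\ \min\Big\{\sum_jA_jx_j,\ B-\sum_jB_jx_j\Big\}. \tag{4}$$
Indeed, the maximum is attained by raising $x_1$ from $0$ to $1$, and then $x_2$, until the two expressions meet. With one piece the value is $AB/(A+B)$. With two it is
$$\min\Big\{\frac{BA_1}{A_1+B_1},\ \frac{AB_2}{A_2+B_2}\Big\}=Kd^{\rm Quan}$$
in either link.

### B. Main Results

All statements below apply to both the downlink and the uplink.

**Theorem 1 (Capacity Upper-bound).** *For a.e. cross system and every choice of direct matrices,*
$$\frac{C_\Sigma(P)}{GK}\le d^*\log P+O(1).$$
*If $m\ge1$, there is also $c>0$ such that, for all sufficiently large $P$,*
$$\frac{C_\Sigma(P)}{GK}\le d^*\log P-c(\log P)^{m/(m+1)}.$$

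**Theorem 2 (Achievable Rate).** *For a.e. cross system and a.e. choice of direct matrices,*
$$C_{\rm sym}(P)\ge d^*\log P-O\big((\log P)^{m/(m+1)}\big).$$

**Corollary 1 (Second-Order Capacity).** *For every $(G,K,M,N)$ and a.e. constant channel, both $C_{\rm sym}(P)$ and $C_\Sigma(P)/(GK)$ are of the form*
$$\begin{cases}d^*\log P-\Theta\big((\log P)^{m/(m+1)}\big),&m\ge1,\\ d^*\log P+O(1),&m=0.\end{cases}$$

In particular, the DoF per user equal $d^{\rm Decom}$ on all of Region I. This removes the restriction on $M/N$ in [1], and for $K=1$ it proves the conjecture of [6]. Table I gives examples of the gap.

**Table I.** Gap between $d^*L$ and the capacity per user.

| $(G,K,M,N)$ | $Q$ | $d^*$ | $m$ | Gap |
|---|---|---|---|---|
| $(2,2,1,1)$ | $1$ | $1/3$ | $0$ | $O(1)$ |
| $(4,1,8,3)$ | $1$ | $24/11$ | $0$ | $O(1)$ |
| $(2,4,4,2)$ | $0$ | $2/3$ | $0$ | $O(1)$ |
| $(2,4,2,1)$ | $0$ | $1/3$ | $1$ | $\Theta(L^{1/2})$ |
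| $(2,5,2,1)$ | $-1$ | $2/7$ | $2$ | $\Theta(L^{2/3})$ |
| $(3,2,1,1)$ | $-1$ | $1/3$ | $4$ | $\Theta(L^{4/5})$ |
| $(4,1,5,2)$ | $-1$ | $10/7$ | $5$ | $\Theta(L^{5/6})$ |
| $(4,1,31,12)$ | $-11$ | $372/43$ | $45$ | $\Theta(L^{45/46})$ |

## IV. Proof of Capacity Upper-bound

### A. Example

The downlink with $(G,K,M,N)=(2,5,2,1)$ illustrates the argument. After changes of basis, a BS with input $(x_1,x_2)$ causes the interference
$$x_1,\quad x_2,\quad x_1+x_2,\quad x_1+f_1x_2,\quad x_1+f_2x_2.$$
A code with gap $\gamma$ must align all five terms with a loss of $O(\gamma)$. We show that its input is then nearly closed under addition and under multiplication by $f_1$ and $f_2$.

Every complex number lies within $1/P$ of $p(f_1,f_2)$ for some $p$ of size $O(L^{1/3})$. So the input is nearly closed under all complex matrices, with a loss of $O(\gamma L^{1/3})$. Such inputs cannot beat time sharing unless this loss is of order $L$. Hence $\gamma=\Omega(L^{2/3})$.

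### B. First-Order Bound

**Lemma 2.** *Let $\Pi_j:V\to V_j$ be surjective complex linear maps, and let $c_j>0$. Suppose that*
$$\dim S\le\sum_jc_j\dim\Pi_jS \tag{5}$$
*for every subspace $S\subseteq V$, with equality for $S=V$. Then every finitely supported $X\in V^\ell$ satisfies*
$$\hbar(X)\le\sum_jc_j\hbar(\Pi_jX)+O(\ell).$$

*Proof.* Condition (5) extends to real subspaces $S$. To see this, add its instances for $S+\mathrm iS$ and $S\cap\mathrm iS$.

The entropic Brascamp–Lieb theorem [22]–[24] states that, under this real condition and the equality at $V$, there is a constant $C$ with $h(Y)\le\sum_jc_jh(\Pi_jY)+C$ for every $Y$ with a bounded, compactly supported density. Apply it to a lattice-valued vector plus a uniform variable on the unit cube. This proves the lemma for $\ell=1$.

For general $\ell$, apply the case $\ell=1$ to each symbol of $\lfloor X\rfloor$, conditioned on all earlier symbols. Sum over the symbols. On the right side, replacing the condition by the earlier symbols of $\lfloor\Pi_j\lfloor X\rfloor\rfloor$ can only increase the entropies. ∎

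Consider a semistable system with $M,N>0$, or one of its components. Semistability makes each $T_b$ surjective. Let $V=\bigoplus_a\mathbb C^{n_a}$, with coordinate projections $\pi_a$. Put $\lambda=\dim V$ and $\alpha=\dim V/\sum_bn_b$.

As the maps $\Pi_j$, take the $T_b$ with weight $\alpha/(\lambda+1)$ and the $\pi_a$ with weight $\lambda/(\lambda+1)$. If $S=\bigoplus_a\pi_aS$, then (5) is semistability. Otherwise $\sum_a\dim\pi_aS\ge\dim S+1$ and $\dim S<\lambda$, so (5) holds strictly. For a stable component, therefore,
$$\text{(5) is strict for all }S\ne0,V. \tag{6}$$
For independent inputs $X_a$, we have $\sum_a\hbar(X_a)=\hbar(X)$. Lemma 2 then gives
$$\hbar(X)\le\alpha\sum_b\hbar(T_bX)+O(\ell). \tag{7}$$

Now take a sequence of reliable codes with sum rate $R_\Sigma$, and let $\ell$ be large. Apply Fano's inequality to each cell with the other cells' inputs given, and also to each receiver separately. This yields
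$$\ell R_\Sigma\le\hbar(X)+O(\ell),\qquad \ell R_\Sigma\le GB\ell L-\sum_b\hbar(T_bX)+O(\ell). \tag{8}$$

With two pieces, write $X=(X',X'')$ accordingly. Define $x_1,x_2$ by
$$\hbar(X'|X'')=GA_1x_1\ell L,\qquad \hbar(X'')=GA_2x_2\ell L,$$
with $x_j=0$ if $A_j=0$. Then $0\le x_j\le1+O(1/L)$.

Apply (7) to $X''$, and to $X'$ conditioned on $\lfloor X''\rfloor$. The conditioning preserves independence across transmitters. The chain rule gives
$$\sum_b\hbar(T_bX)\ge G(B_1x_1+B_2x_2)\ell L-O(\ell).$$
A piece with $A_j=0$ or $B_j=0$ contributes trivially, and the case of one piece is the same. Equations (4) and (8) now give $R_\Sigma\le GKd^*L+O(1)$. This is the first assertion of Theorem 1.

### C. Two Lemmas on Dilates

For the rest of this section, let $m\ge1$ and $k=L^{1/(m+1)}$.

The first lemma shows that the entropy cost of a polynomial dilate is linear in its size. For integer dilates of finite sets, a bound of this kind is due to Bukh [25]. The minimization below adapts Petridis's proof of Plünnecke's inequality [16].

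**Lemma 3.** *Let $U_0,U_1,\dots$ be independent copies of a complex random vector $U$ with finite variance and finite differential entropy. For $f\in(\mathbb C\setminus\{0\})^m$, put*
$$(a_1,\dots,a_s)=(1,1,-1,f_1,\dots,f_m),\qquad \delta=h\Big(\sum_{i=1}^sa_iU_i\Big)-h(U).$$
*Then every nonzero integer polynomial $p$ satisfies*
$$h(U_0+p(f)U_1)-h(U)\le7J\delta,\qquad J=\deg p+\lceil2\log_2\|p\|_1\rceil+2.$$

*Proof.* For a vector $Y$ with side information $\vartheta$, take independent copies $(Y_i,\vartheta_i)$ and define
$$\Psi(Y|\vartheta)=h\Big(\sum_ia_iY_i\,\Big|\,\vartheta_1,\dots,\vartheta_s\Big)-(1+1/J)\,h(Y|\vartheta).$$
Consider all side information $\omega$ with $I(U;\omega)<\infty$. Since $a_1=1$, we have $\Psi(U|\omega)\ge-h(U|\omega)/J\ge-h(U)/J$.

Choose $\omega$ within $\varepsilon$ of the infimum, and no worse than trivial side information. Then
$$\Psi(U|\omega)\le\delta-h(U)/J,\qquad I(U;\omega)\le J\delta. \tag{9}$$

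Let $(Y,\vartheta)$ be independent of $(U,\omega)$, with finite variance and finite conditional entropy. Let $c\ne0$, and put $\omega'=(\omega,\vartheta,Y+cU)$. We have
$$h(Y+cU|\vartheta,\omega)-h(Y|\vartheta)=h(U|\omega)-h(U|\omega').$$
The corresponding increase in the first term of $\Psi$ is a conditional mutual information between $\sum_ia_iU_i$ and $\sum_ia_i(Y_i+cU_i)$. By data processing, it is at most the information about $\sum_ia_iU_i$ in all the $Y_i+cU_i$. Hence
$$\Psi(Y+cU|\vartheta,\omega)-\Psi(Y|\vartheta)\le\Psi(U|\omega)-\Psi(U|\omega')\le\varepsilon. \tag{10}$$

From now on, every copy of $U$ carries its own copy of $\omega$. A dot denotes conditioning on all this side information. Put
$$U^{(j)}=\sum_{i_1,\dots,i_j}a_{i_1}\cdots a_{i_j}U_{i_1\dots i_j},\qquad g_j=h(U^{(j)}|\cdot)-h(U).$$
Build $U^{(j)}$ from $U$ by adding one dilate at a time. Equations (9) and (10) give, for $j<J$,
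$$g_{j+1}\le(1+1/J)g_j+\delta',\qquad \delta'=\delta+s^J\varepsilon.$$
Since $g_0\le0$, we obtain $g_J\le2J\delta'$.

Write $p(f)=c_1+\dots+c_n$ as a sum of $n=\|p\|_1$ signed monomials. Because $a_1=a_2=1$, every signed monomial of degree at most $\deg p$ occurs at least $n^2+1$ times among the coefficients of $U^{(J)}$. Thus $U^{(J)}$ contains a subsum
$$Y=U_0+\sum_{i=1}^nc_iS_i,$$
where the $S_i$ are independent sums of $n$ copies of $U$. It also contains a sum of $n+1$ copies. Both subsums have conditional entropy at most $h(U)+2J\delta'$.

Let $h_j$ be the conditional entropy of a sum of $j$ copies. Submodularity makes $h_j$ concave in $j$. For a fresh copy $U$,
$$\begin{aligned}h(Y+p(f)U|\cdot)-h(Y|\cdot)&\le I\big(U;(U+S_i)_{i\le n}\,\big|\,\cdot\big)\\&\le n(h_{n+1}-h_n)\le h_{n+1}-h_1\le3J\delta'.\end{aligned}$$
Therefore $h(U_0+p(f)U|\cdot)\le h(U)+5J\delta'$. By (9), removing the side information of these two copies costs at most $2J\delta$. Let $\varepsilon\to0$. ∎

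**Lemma 4.** *Fix a typical $f\in\mathbb C^m$ and $c\in\mathbb C$. For every $L\ge1$, there is an integer polynomial $p$ of size $O(L^{1/(m+1)})$ with $|p(f)-c|\le e^{-L}$.*

*Proof.* There are $2^{j^{m+1}}$ polynomials with degree below $j$ in each variable and coefficients in $\{0,\dots,2^j-1\}$. Their values at $f$ lie in a disc of radius $e^{O(j)}$. By the pigeonhole principle and (2), for every large $j$ there is $q_j$ of size $O(j)$ with
$$e^{-c_2j^{m+1}}\le|q_j(f)|\le e^{-c_1j^{m+1}},$$
where $c_1,c_2>0$ are constants.

Given a large $s$, take the largest $j$ with $c_2j^{m+1}\le s$. Then $s+\log|q_j(f)|$ lies in $[0,(1-c_3)s]$ for a constant $c_3>0$. Repeat with this remainder until it is bounded, and multiply the chosen polynomials. Sizes are subadditive under products and decrease geometrically here. So for every $s\ge0$ there is $q$ of size $O(1+s^{1/(m+1)})$ with $|q(f)|=\Theta(e^{-s})$.

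The lattice $q(f)(\mathbb Z+\mathbb Zf_1)$ has covering radius $O(e^{-s})$. Starting from $c$, subtract a nearest point of this lattice for $s=0,1,\dots,L+O(1)$. Each step uses bounded integer coefficients. The sum of these $O(L)$ terms gives $p$. ∎

### D. Structure of Near-Optimal Codes

Fix a stable component, with the maps and weights of Section IV-B. Let $\mathbb F$ be the field generated over $\mathbb Q$ by its coefficients.

We assume that these coefficients are algebraically independent, and that any $m$ algebraically independent elements of $\mathbb F$ form a typical point. This holds almost everywhere. Indeed, there are countably many $m$-tuples of rational functions over $\mathbb Q$, and preimages of null sets under dominant rational maps are null.

For finitely supported $X\in V^\ell$, define
$$\tau(X)=\frac{\hbar(X)}{\dim V},\qquad \Delta(X)=\sum_jc_j\hbar(\Pi_jX)-\hbar(X)+C_0\ell.$$
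By Lemma 2, we can choose $C_0$ so that $\Delta(X)\ge\ell$ always. We write $\Delta(X|\omega)$ for the average of $\Delta$ over conditional laws.

**Proposition 1.** *Suppose that $\|X\|^2=O(\ell P)$ on the support of $X$. There is a discrete variable $\omega$ with $I(X;\omega)=O(\Delta(X))$ and the following property. If $\mathbf X$ consists of $K$ copies of $X$ that are conditionally i.i.d. given $\omega$, then every fixed linear map $E$ on $V^K$ satisfies*
$$\hbar(E\mathbf X|\omega)=\tau(X)\operatorname{rank}E+O(k\Delta(X)).$$
*In particular, $\hbar(EX)=\tau(X)\operatorname{rank}E+O(k\Delta(X))$ for every fixed linear map $E$ on $V$.*

The proof has five steps.

**1) Lower bound for every projection.** Fix a linear map $E$ on $V$. By (6), for small $\varepsilon>0$ and all subspaces $S$,
$$\Big(1+\varepsilon\frac{\operatorname{rank}E}{\dim V}\Big)\dim S\le\sum_jc_j\dim\Pi_jS+\varepsilon\dim ES,$$
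with equality for $S=V$. Lemma 2 gives
$$\hbar(EX)\ge\tau(X)\operatorname{rank}E-O(\Delta(X)). \tag{11}$$

For a subspace $F\subseteq V^*$, let $FX$ be the values of a basis of $F$ on $X$. Call $F$ *tight* if
$$\hbar(FX)\le\tau(X)\dim F+O(\Delta(X))\qquad\text{for all }X.$$
The row spaces $F^{(j)}$ of the $\Pi_j$ are tight, by (11) and the definition of $\Delta$. Sums and intersections of tight subspaces are tight, by (11) and submodularity. Hence every member of the lattice $\mathcal L$ generated by the $F^{(j)}$ is tight.

**2) Small doubling after conditioning.** Let $F_1$ be a nonzero member of $\mathcal L$ of least dimension. Every member either contains $F_1$ or meets it in zero. We claim that there are $F_2,F_3\in\mathcal L$ with
$$F_1\cap F_2=F_1\cap F_3=0,\qquad F_1\subseteq F_2+F_3.$$

Otherwise, the sum $F'$ of all $F^{(j)}$ not containing $F_1$ meets $F_1$ in zero. Choose $0\ne v\in F_1$ and a complement $F''\supseteq F'$ of $\mathbb Cv$. Every $F^{(j)}$ splits along $\mathbb Cv\oplus F''$. Dually, $V=S'\oplus S''$ with
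$$\dim\Pi_jS'+\dim\Pi_jS''=\dim V_j\qquad\text{for all }j.$$
Since $\dim V\ge2$, both summands are nonzero, which contradicts (6). This proves the claim.

Replace $F_3$ by $F_3\cap(F_1+F_2)$, and then $F_2$ by $F_2\cap(F_1+F_3)$. The three pairwise sums are now equal. With $r_1=\dim F_1$ and $r_0=\dim(F_2\cap F_3)$, both $F_2$ and $F_3$ have dimension $r_1+r_0$.

Put $U_i=F_iX$, and abbreviate $\tau=\tau(X)$ and $\Delta=\Delta(X)$. Generate $\omega$ from $\lfloor U_1\rfloor$, using fresh randomness and the conditional law of $\lfloor U_2\rfloor$ given $\lfloor U_1\rfloor$. Tightness and (11) give
$$I(X;\omega)=I(\lfloor U_1\rfloor;\lfloor U_2\rfloor)=O(\Delta).$$
Consequently $\Delta(X|\omega)=O(\Delta)$.

The next calculation is a form of the entropic Balog–Szemerédi–Gowers argument [17]. Take $(U_1,U_3)$ and $(U_1',U_3')$ conditionally i.i.d. given $\lfloor U_2\rfloor$. Since $F_1\subseteq F_2+F_3$, the difference $U_1-U_1'$ is a linear function of $U_3-U_3'$, up to bounded entries. Submodularity gives
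$$\hbar(U_1-U_1')\le\hbar(U_1,U_1')+\hbar(U_3,U_3')-\hbar(U_1,U_1',U_3,U_3')+O(\ell).$$
Up to $O(\Delta)$, the three terms are bounded as follows.

- The first is at most $2r_1\tau$.
- The second is at most $(2r_1+r_0)\tau$, because $U_3$ and $U_3'$ both determine $(F_2\cap F_3)X$.
- The third is at least $2\hbar(U_1,U_2)-\hbar(U_2)=(3r_1+r_0)\tau$, because $F_2\subseteq F_1+F_3$.

Let $X,X'$ be conditionally i.i.d. given $\omega$. The pair $(\lfloor F_1X\rfloor,\lfloor F_1X'\rfloor)$ has the law of $(\lfloor U_1\rfloor,\lfloor U_1'\rfloor)$. Therefore
$$\hbar(F_1(X-X'))\le r_1\tau+O(\Delta). \tag{12}$$

Following [18], split each joint entropy of $X,X'$ by first revealing the difference. This gives
$$\Delta(X-X'|\omega)+\Delta(X|X-X',\omega)\le2\Delta(X|\omega)+O(\ell).$$
Both terms on the left are nonnegative, so $\Delta(X-X'|\omega)=O(\Delta)$. Apply (11) to the conditional laws of $X-X'$, and compare with (12). We obtain
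$$\hbar(X-X'|\omega)\le\hbar(X)+O(\Delta). \tag{13}$$

For any law of $X$ and an independent copy $X'$, define
$$\delta(X)=\Delta(X)+|\hbar(X-X')-\hbar(X)|.$$
Since $\hbar(X-X')\ge\hbar(X)-O(\ell)$, equation (13) shows that $\delta$ averages to $O(\Delta)$ over the conditional laws given $\omega$. Steps 3 and 4 apply to each such law separately.

**3) An algebra that nearly preserves the input.** Let $Y$ and $W$ be formed from independent copies of $X$ by fixed linear maps. Write $Y\prec W$ if $\iota(Y\|W)=O(\delta(X))$, uniformly in $\ell$ and the law of $X$. This relation is transitive by (R2). Define
$$\mathcal A=\{E\in\operatorname{End}(V):\ E\text{ has entries in }\mathbb F\text{ and }EX\prec X\}.$$

By the definition of $\delta$, we have $-I\in\mathcal A$. Rules (R2) and (R3) show that $\mathcal A$ is closed under products, so $I\in\mathcal A$. For $E,E'\in\mathcal A$, rules (R4), (R3) and (R1) give
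$$(E+E')X\prec X+X'\prec X.$$
If $E\in\mathcal A$ is invertible, then $\hbar(EX)=\hbar(X)+O(\ell)$. Rules (R5) and (R3) give $E^{-1}\in\mathcal A$. Thus $\mathcal A$ is a $\mathbb Q$-algebra closed under taking inverses.

We use the following fact [26, Theorem 1.4]. If $\mathcal B$ is a linear space of square complex matrices with $\dim\mathcal BS\ge\dim S$ for every subspace $S$, then $\mathcal B\otimes\mathbb C^{r\times r}$ contains an invertible matrix for some $r$.

Choose $n$ so that all $c_jn$ are integers. Consider the maps $V^n\to\bigoplus_jV_j^{c_jn}$ whose blocks are scalar multiples of the appropriate $\Pi_j$. They form a space of square matrices. It sends a subspace of $V^n$ onto $\bigoplus_j(\Pi_jS)^{c_jn}$, where $S$ is the sum of the coordinate projections of that subspace. By (5), the cited fact applies. After enlarging $n$, we obtain an invertible map $\Lambda$ of this form. Its scalars can be chosen to be integers, since its determinant is a nonzero polynomial in them.

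Let $\mathbf X$ consist of $n$ independent copies of $X$. Let $\mathbf Y$ have independent blocks, $c_jn$ of them distributed as $\Pi_jX$. Rules (R1), (R3) and (R4) give $\Lambda\mathbf X\prec\mathbf Y$. Moreover,
$$\hbar(\mathbf Y)-\hbar(\Lambda\mathbf X)\le n\Delta(X)+O(\ell).$$
By (R5) and (R3), $\Lambda^{-1}\mathbf Y\prec\mathbf X$. Taking one block and using (R1), we find
$$\Gamma\Pi_j\in\mathcal A\qquad\text{for every block }\Gamma:V_j\to V\text{ of }\Lambda^{-1}. \tag{14}$$

Suppose that a complex subspace $S$ is invariant under $\mathcal A$. Then $\Lambda^{-1}$ embeds $\bigoplus_j(\Pi_jS)^{c_jn}$ into $S^n$. By (6), $S$ is $0$ or $V$. Burnside's theorem now shows that $\mathcal A$ spans $\operatorname{End}(V)$ over $\mathbb C$.

A nonzero two-sided ideal of $\mathcal A$ therefore also spans $\operatorname{End}(V)$. Some integer combination of its elements is invertible, so the ideal is all of $\mathcal A$. Hence $\mathcal A$ is simple, and its center $\mathbb F_0$ is a field of scalars. The algebra $\mathcal A\otimes_{\mathbb F_0}\mathbb C$ is simple, and so is isomorphic to $\operatorname{End}(V)$.

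Let $\overline{\mathbb F}_0$ be the algebraic closure of $\mathbb F_0$ in $\mathbb C$. The algebra $\mathcal A$ splits over $\overline{\mathbb F}_0$. By the Skolem–Noether theorem, there is a basis of $V$ in which all of $\mathcal A$ has entries in $\overline{\mathbb F}_0$.

Each $\ker\Pi_j$ is the common kernel of the matrices $\Gamma\Pi_j$ in (14), so it is defined over $\overline{\mathbb F}_0$ in this basis. The same then holds for each transmitter space $\bigcap_{a'\ne a}\ker\pi_{a'}$ and each receiver space $V/\ker T_b$. Thus the component is equivalent to one with coefficients in $\overline{\mathbb F}_0$.

A common scalar acts trivially, so this equivalence involves at most $\nu(M^2+KN^2)-1$ parameters. Comparing transcendence degrees gives
$$\operatorname{trdeg}_{\mathbb Q}\mathbb F_0\ge\nu(G-1)KMN-\nu(M^2+KN^2)+1=m.$$
Since $\mathbb F_0\subseteq\mathbb F$, there is a typical point $f$ with $f_iX\prec X$ for $i=1,\dots,m$.

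**4) All complex matrices.** Apply Lemma 3 to $U=X+Z$, with $Z$ standard Gaussian. By Step 3 and (R1), the quantity $\delta$ in that lemma is $O(\delta(X))$.

For a fixed $c\ne0$, take $p$ from Lemma 4. Then $\|(c-p(f))X\|^2=O(\ell)$. Also,
$$h(U_0+p(f)U_1)\ge h(X_0+p(f)X_1+Z_0).$$
Hence $\iota(cX\|X)=O(k\delta(X))$.

Every matrix in $\operatorname{End}(V)$ is a finite complex combination of elements of $\mathcal A$. Apply the product and sum arguments of Step 3 with $k\delta$ in place of $\delta$, and then apply (R4) blockwise. For $K$ independent copies $\mathbf X$ and every fixed $E\in\operatorname{End}(V^K)$, we get
$$\iota(E\mathbf X\|\mathbf X)=O(k\delta(X)). \tag{15}$$

**5) Conclusion.** If $\phi,\phi'$ are nonzero linear forms on $V^K$, then $\phi=\phi'E$ for some $E$. By (15) and (R3), $\hbar(\phi\mathbf X)\le\hbar(\phi'\mathbf X)+O(k\delta(X))$. So any two nonzero forms have the same entropy up to $O(k\delta(X))$.

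Apply (15) to each coordinate projection, and add independent copies using (R1). This shows that the sum of all coordinate entropies is at most $\hbar(\mathbf X)+O(k\delta(X))$. Thus every fixed form has entropy at most $\tau(X)+O(k\delta(X))$.

Subadditivity gives the upper bound in Proposition 1 for a map of any rank. Completing its rows to a basis gives the lower bound. Finally, average over $\omega$ and use $I(X;\omega)=O(\Delta)$. This proves Proposition 1. ∎

### E. Second-Order Bound

Put $\gamma=GKd^*L-R_\Sigma$ and $\gamma^+=\max\{\gamma,1\}$. Since $Kd^*=AB/(A+B)$, the two inequalities in (8) give
$$\frac1B\sum_b\hbar(T_bX)-\frac1A\hbar(X)=O(\ell\gamma^+).$$
The inputs are independent, so $\Delta=O(\ell\gamma^+)$ on each component.

**1) $G\ge3$.** Regard $D_b$ as a map on $V$. Both $T_b$ and $D_b+T_b$ have rank $n_b$, since they agree on the other cells' inputs. Fano's inequality and Proposition 1 give
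$$\ell R_\Sigma\le\sum_b\big[\hbar((D_b+T_b)X)-\hbar(T_bX)\big]+O(\ell)=O(k\ell\gamma^+).$$

**2) $G=2$.** Apply Proposition 1 to $X_{(2)}$, and put $\tau=\tau(X_{(2)})$. Then $0\le\tau\le\ell L+O(\ell)$. The rate $R_2$ of cell 2 satisfies
$$\ell R_2\le\hbar(D_{(2)}X_{(2)})+O(\ell)\le\min\{A,B\}\,\tau+O(k\ell\gamma^+).$$

At each receiver of cell 1, generate the interference from a separate copy of $X_{(2)}$, the copies being conditionally i.i.d. given $\omega$. This leaves every decoder's error probability unchanged. The stacked interference $W$ is a linear image of rank $B$ of these copies.

Let $r=\operatorname{rank}D_{(1)}$. Modulo the image of $D_{(1)}$, the signal $D_{(1)}X_{(1)}+W$ is a linear image of rank $B-r$ of the same copies. Proposition 1 gives
$$\begin{aligned}\ell R_1&\le\hbar(D_{(1)}X_{(1)}+W|\omega)-\hbar(W|\omega)+O(\ell)\\&\le r\ell L+(B-r)\tau-B\tau+O(k\ell\gamma^+).\end{aligned}$$
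Since $r\le\min\{A,B\}$, it follows that
$$R_\Sigma\le\min\{A,B\}L+O(k\gamma^+).$$
Here $A\ne B$, because $M=KN$ would give $Q>0$. Therefore $\min\{A,B\}<2AB/(A+B)=2Kd^*$.

In both cases, $c_0L\le\gamma+O(k\gamma^+)$ for a constant $c_0>0$. For large $P$, this gives $\gamma=\Omega(L/k)=\Omega(L^{m/(m+1)})$. This completes the proof of Theorem 1. ∎

## V. Proof of Achievable Rate

### A. Basic Idea

We use the monomial constellations of real IA [3], formed only from the $m$ parameters in Lemma 1. Degree $k$ and coefficients of order $e^k$ give entropy of order $k^{m+1}$ and an alignment loss of order $k^m$.

The difficulty is to separate the desired signal from the interference without a larger loss. We do this by superposing a fixed number of constellations with random multipliers.

Sections V-B and V-C treat $m\ge1$ and $Q>0$. Section V-D treats the remaining boundary cases.

### B. Constellation Design

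Fix $\tau\in(0,1)$, a typical point $f\in\mathbb C^m$ (no point is needed if $m=0$), and a large integer $r$. Set
$$k=\big\lceil(\tau L/r)^{1/(m+1)}\big\rceil,\qquad J=\big\lceil e^{\tau L/(rk^m)}\big\rceil.$$
Let $\mathcal P$ be the set of polynomials with degree below $k$ in each variable and coefficients in $\{0,\dots,J-1\}$. For large $P$,
$$k/2\le\log J\le k+1,\qquad \log|\mathcal P|=\tau L/r+O(1).$$

Let $\sigma$ be the sum of the moduli of the $k^m$ monomials at $f$. Then $\sigma=1$ for $m=0$, and $1\le\sigma\le e^{O(k)}$ in general. Let $z=p(f)/(J\sigma)$, with $p$ uniform on $\mathcal P$. A *$\tau$-symbol* is
$$\xi=\sqrt P\sum_{j=1}^rv_jz_j,$$
where the $z_j$ are independent copies of $z$. The multipliers $v_j$ are drawn independently and uniformly from the unit disc, and are then fixed as part of the code.

Consider a fixed linear combination of $\tau$-symbols that share $f$ and $v$, with coefficients in $\mathbb Z+\sum_i\mathbb Zf_i$. It is determined by $r$ polynomials with degree at most $k$ in each variable and coefficients $O(J)$. Its entropy is therefore at most
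$$r(k+1)^m(\log J+O(1))=\tau L+O(k^m). \tag{16}$$

**Lemma 5.** *Let $\tau=w/u$ with integers $u>w\ge1$. Let $\xi\in\mathbb C^u$ consist of independent $\tau$-symbols, divided into one or two groups. Each group has its own typical point and its own independent multipliers. Let $\xi'$ be an independent copy with the same multipliers. For a.e. $\Phi\in\mathbb C^{w\times u}$, all sufficiently large fixed $r$, and any fixed $R>0$,*
$$\mathbb E_v\Pr\big\{\|\Phi(\xi-\xi')\|\le R\big\}\le P^{-w}e^{O(k^m)}.$$

*Proof.* In this proof, the constants $C$, $C'$ and $\kappa$ do not depend on $r$.

Write $\xi-\xi'=\sqrt P\,\Xi v$, where $v$ stacks the multipliers. The matrix $\Xi$ is block diagonal, with one block of $r$ columns per group. The entries in the blocks are independent differences $z-z'$.

We use an elementary fact twice. Let $g$ be a homogeneous multilinear polynomial of degree $s$ in independent variables, with a coefficient of modulus at least $c$. If every variable lies in any disc of radius $\rho$ with probability at most $\eta$, then
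$$\Pr\{|g|\le c\rho^s\}\le s\eta. \tag{17}$$
This follows by induction, writing $g=x_1g_1+g_2$ with $x_1$ in the chosen monomial.

*1) Small discs.* For each $C$, there is $\kappa>0$ such that
$$\sup_y\Pr\{|z-y|\le\rho\}\le e^{O(k^m)}\rho^\kappa\qquad\text{for }e^{-Ck^{m+1}}\le\rho\le1. \tag{18}$$
For $m=0$, the probability is at most $2\rho+1/J$, which proves (18).

For $m\ge1$, take $1\le j\le k/2$. Fix all coefficients of monomials having an exponent at least $j$. For the other $j^m$ coefficients, fix the integer part after division by $2^{j+1}$. Two distinct polynomials with the same fixed data differ by a polynomial of size $O(j)$. By (2), their values of $z$ are more than $2e^{-C'(j^{m+1}+k)}$ apart.

A disc of radius $e^{-C'(j^{m+1}+k)}$ thus has probability at most
$$\big(\lceil J/2^{j+1}\rceil/J\big)^{j^m}\le2^{-j^{m+1}}.$$
Taking the largest $j$ allowed by $\rho$ proves (18). If no $j$ is allowed, then $\rho\ge e^{-O(k)}$ and (18) is trivial.

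*2) Nonzero minors.* For a.e. $\Phi$ and all large $P$, we claim that
$$\operatorname{rank}\Xi\ge s\ \Longrightarrow\ \Phi\Xi\text{ has a minor of order }s\text{ and modulus at least }e^{-Ck^{m+1}}, \tag{19}$$
for $1\le s\le w$.

Choose $s$ independent columns $\Xi'$, and remove the normalizations $J\sigma$, which costs a factor $e^{O(k)}$. A nonzero maximal minor of $\Xi'$ is a product of values of integer polynomials of size $O(k)$, one for each group. By (2), its modulus is at least $e^{-C'k^{m+1}}$.

The minor of $\Phi\Xi'$ in the first $s$ rows is multilinear in the entries of $\Phi$, and has this number as a coefficient. For each $k$, there are at most $e^{C'k^{m+1}}$ possible unnormalized matrices $\Xi'$. Apply (17) with $\Phi$ uniform on a bounded polydisc, and take a union bound. For $C$ large, the failure probabilities are summable in $k$. The Borel–Cantelli lemma proves (19).

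*3) Low rank.* A column of a block with $u'$ rows lies in a given $s'$-dimensional subspace with probability at most $|\mathcal P|^{-(u'-s')}$. Choosing spanning columns in each block gives
$$\Pr\{\operatorname{rank}\Xi=s\}=O\big(|\mathcal P|^{-(u-s)(r-s)}\big). \tag{20}$$

*4) Averaging over the multipliers.* If $\Phi\Xi$ has a minor of order $s$ and modulus $\mu>0$, a change of variables in the corresponding $s$ multipliers gives
$$\Pr_v\{\|\Phi\Xi v\|\le RP^{-1/2}\}=O(P^{-s}\mu^{-2}). \tag{21}$$

The event $\Xi=0$ contributes $|\mathcal P|^{-ur}=O(P^{-w})$. For $0<s<w$, equations (19)–(21) show that rank $s$ contributes
$$O\big(P^{-s-\tau(u-s)+C'/r}\big)=O\big(P^{-w-s(1-\tau)+C'/r}\big).$$
This is $O(P^{-w})$ when $r$ is large.

For rank at least $w$, let $\mu$ be the largest modulus of a minor of order $w$ of $\Phi\Xi$. Choose $\lfloor r/w\rfloor$ disjoint $w$-tuples of columns, with the $i$th column of each tuple in the block containing row $i$. The corresponding minors are independent multilinear polynomials in the entries of $\Xi$. Each has as a coefficient the determinant of the first $w$ columns of $\Phi$, which is nonzero almost everywhere.

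By (17) and (18), if $\kappa\lfloor r/w\rfloor\ge3w$, then
$$\Pr\{\mu\le y\}\le e^{O(k^m)}y^3\qquad\text{for }y\ge e^{-Ck^{m+1}}.$$
Together with (19), this gives $\mathbb E[\mu^{-2};\operatorname{rank}\Xi\ge w]\le e^{O(k^m)}$. Equation (21) finishes the proof. ∎

### C. Transceiver Design

Use the bases of Lemma 1, and the maximizing $x_j$ described after (4). At most one $x_j$ lies strictly between $0$ and $1$; call it $\tau$. Each transmit coordinate of piece $j$ carries an independent symbol:

- zero, if $x_j=0$;
- a uniform square QAM symbol with unit spacing and entropy $L+O(1)$, if $x_j=1$;
- a $\tau$-symbol, if $x_j=\tau$.

For $m\ge1$, each component uses its own typical point and multipliers. For $m=0$, one set of multipliers serves the whole network.

Form an independent auxiliary vector $W_b$ on the coordinates of each receiver by the same rule, using the constellation of its component. All symbols are $O(\sqrt P)$. Meeting the power constraint and changing bases therefore cost only $O(1)$ in rate.

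By (16) and the symmetry of the pieces, the single-letter entropies satisfy
$$\hbar(X_a)\le\frac{n_a}{A}Kd^*L+O(k^m),\qquad \hbar(T_bX\pm W_b)\le\frac{n_b}{B}(B-Kd^*)L+O(k^m). \tag{22}$$
Let $W_{(i)}$ stack the auxiliary vectors of cell $i$. We claim that the multipliers can be chosen so that, in every cell,
$$\hbar\big(D_{(i)}X_{(i)}+W_{(i)}\big)\ge BL-O(k^m). \tag{23}$$

Let $u$ be the number of $\tau$-symbols in $(X_{(i)},W_{(i)})$, and put $w=\tau u$, with $w=0$ if there are none. Since the two expressions in (4) are equal, there are exactly $B-w$ QAM symbols. Their columns in $[D_{(i)},I]$ are independent for a.e. $D_{(i)}$. Given the $\tau$-symbols, they contribute $(B-w)L-O(1)$ to the entropy.

Modulo the span of those columns, the signal is $\Phi\xi$ for a $w\times u$ matrix $\Phi$. The used columns of $[D_{(i)},I]$ become a generic matrix after left multiplication by a generic invertible matrix. Hence $D_{(i)}\mapsto\ker\Phi$ is a dominant rational map to the Grassmannian. The conclusion of Lemma 5 depends only on $\ker\Phi$, so it applies for a.e. $D_{(i)}$. Two groups occur when $G=2$ and $m\ge1$.

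Choose multipliers for which the sum over cells of the probabilities in Lemma 5 is at most its mean. Shannon entropy is at least minus the logarithm of the collision probability. Thus $\hbar(\Phi\xi)\ge wL-O(k^m)$ in all cells, and (23) follows.

**1) Uplink.** All users employ i.i.d. random codebooks. BS $b$ adds $W_b$ to its observation, treats the other cells as noise, and decodes its users jointly. For a set $\mathcal S$ of its users, (22) and (23) give
$$\begin{aligned}I(X_{\mathcal S};Y_b+W_b|X_{\mathcal S^c})&\ge BL-(K-|\mathcal S|)d^*L-(B-Kd^*)L-O(k^m)\\&=|\mathcal S|d^*L-O(k^m),\end{aligned}$$
where $\mathcal S^c$ is the complement within the cell. The multiple access coding theorem gives the common rate $d^*L-O(k^m)$.

**2) Downlink.** BS $i$ uses Marton coding with the auxiliary variables $U_b=\lfloor D_bX_{(i)}+W_b\rfloor$. It generates its input from the conditional law of $X_{(i)}$ given these variables. By the multivariate covering lemma [27, Ch. 8], rates are achievable if
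$$\sum_{b\in\mathcal S}R_b<H(U_{\mathcal S})-\sum_{b\in\mathcal S}H(U_b|Y_b)$$
for every nonempty set $\mathcal S$ of users in one cell.

This analysis remains valid in the presence of the other cells. Their code ensembles are independent and invariant under permutations of the channel uses. So the sequences selected in different cells are jointly typical with high probability.

By (23), and since each $U_b$ has entropy at most $NL+O(1)$,
$$H(U_{\mathcal S})\ge|\mathcal S|NL-O(k^m).$$
By (22),
$$H(U_b|Y_b)\le\hbar(T_bX-W_b)+O(1)\le(N-d^*)L+O(k^m).$$
The common rate $d^*L-O(k^m)$ is again achievable. Since $k^m=O(L^{m/(m+1)})$, this proves Theorem 2 for $m\ge1$ and for $Q>0$.

### D. Boundary Configurations

It remains to treat $Q=0$ with $N\ge2$. We give linear uplink schemes over two or three channel uses. Each removes all inter-cell interference and leaves an invertible in-cell matrix, so its gap is $O(1)$. Transposing the scheme, and inverting that matrix at the BS, gives the downlink scheme.

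**1) $G=3$, $K=1$, $M=N$.** The $O(1)$ gap here is known from [2]; we include a short construction. The cross graph is a hexagon. Make five matrices the identity and diagonalize the sixth.

Choose pairwise independent vectors $u_1,\dots,u_N\in\mathbb C^2$. Antenna $i$ of each transmitter sends one stream along $u_i$ over two channel uses. Antenna $j$ of each receiver reduces its signal modulo $u_j$, which removes the interference.

The effective direct matrix has entries $(D_b)_{ji}\det(u_j,u_i)$. Its diagonal is zero and its other entries are generic, so it is invertible for $N\ge2$. Each user obtains $N/2=d^*$ DoF.

**2) $G=2$, $K=4$, $M=2N$.** The four matrices of a generic component are equivalent to
$$\begin{bmatrix}I\\0\end{bmatrix},\quad\begin{bmatrix}0\\I\end{bmatrix},\quad\begin{bmatrix}I\\I\end{bmatrix},\quad\begin{bmatrix}I\\\Lambda\end{bmatrix},$$
with $\Lambda$ diagonal. Thus the BS antennas form $N$ pairs, and pair $j$ receives interference only from antenna $j$ of the interfering users.

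Choose $2N$ vectors $u_i,u_i'\in\mathbb C^3$, any three of which are independent. Antenna $i$ of each user sends one stream along $u_i$ in cell 1, and along $u_i'$ in cell 2. Pair $j$ of BS 1 reduces its signals modulo $u_j'$. This removes the interference and leaves a square in-cell matrix of order $4N$.

To show that it is generically invertible, it suffices to exhibit one direct channel for which it is. Connect antenna $i$ of the four users only to pairs $i$ and $i+1$ modulo $N$, through an invertible $4\times4$ matrix. Pair $j$ separates its two contributions, since $u_{j-1},u_j,u_j'$ are independent. All streams can then be recovered. The same argument applies to BS 2, and each user obtains $N/3=d^*$ DoF.

This completes the proof of Theorem 2. Corollary 1 follows from Theorems 1 and 2. ∎

## VI. Conclusion

We determined the DoF and the order of the second term of the capacity for the constant symmetric MIMO-IBC and MIMO-IMAC, for all antenna configurations. The gap to the DoF line is bounded exactly when the integer $m$ in (3) is zero. Otherwise it has order $(\log P)^{m/(m+1)}$.

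The implied constants depend on the channel. We have not determined the leading constant of the second term, or whether the normalized gap converges. The corresponding exponents for asymmetric networks also remain to be found.

## Appendix: Proof of Lemma 1

**1) Reflections.** By transposition, we may regard either the BSs or the users as the receivers. Suppose that each receiver has $g$ neighbors and that every $T_b$, viewed as an $n_b\times gn_a$ matrix, is surjective.

Replace the receiver space by $\ker T_b$, with its projections to the neighboring spaces, and then transpose. This *reflection* replaces the row space of each $T_b$ by its annihilator. It therefore preserves genericity, direct sums, and definability over $\mathbb Q$. It changes the type by
$$(M,N)\mapsto((G-1)KN-M,\,N)\qquad\text{or}\qquad(M,N)\mapsto(M,\,(G-1)M-N).$$
Both changes preserve $Q$.

Take an aligned family of the reflected system, before the final transposition. It consists of subspaces $S_a$ and $S_b'\subseteq\ker T_b\cap\bigoplus_{a\sim b}S_a$. Put $S_b=T_b(\bigoplus_{a\sim b}S_a)$. Then
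$$\dim S_b'\le\sum_{a\sim b}\dim S_a-\dim S_b.$$
Summing over edges gives
$$\sum_{a\sim b}\big((gn_a-n_b)\dim S_a-n_a\dim S_b'\big)\ge\theta(S).$$
So reflection preserves semistability. It also preserves stability when all dimensions are positive. Indeed, if the left side is zero on a stable component, the $S_a$ are all zero or all full, and the $S_b'$ are the full intersections.

**2) The case $Q\le0$.** First suppose that
$$2M\le(G-1)KN,\qquad 2N\le(G-1)M. \tag{24}$$
The systems having an aligned family of prescribed dimensions form a closed algebraic set. If this set is not null, the number of parameters of the subspaces is at least the number of linear conditions that they impose on the matrices. With $y_v=\dim S_v/n_v$, this says
$$\sum_vn_v^2y_v(1-y_v)\ge\sum_{a\sim b}n_an_b\,y_a(1-y_b).$$
Use the identity
$$2y_a(1-y_b)=y_a(1-y_a)+y_b(1-y_b)+(y_a-y_b)^2+(y_a-y_b).$$
We obtain
$$\theta(S)\ge\sum_{a\sim b}n_an_b(y_a-y_b)^2+\sum_vn_v\Big(\sum_{v'\sim v}n_{v'}-2n_v\Big)y_v(1-y_v).$$

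By (24), all terms on the right are nonnegative, which proves semistability. If $\theta(S)=0$ on a component, then $y_v$ is constant there. A constant strictly between $0$ and $1$ requires $N\ge2$ and equality in both parts of (24), and hence $Q=0$. So the components are stable when $m\ge1$.

Both families with $Q=0$ satisfy (24). If $Q<0$, both reflections keep the dimensions positive, because
$$M\big((G-1)KN-M\big)=KN^2-Q,\qquad KN\big((G-1)M-N\big)=M^2-Q.$$
If (24) fails, one reflection decreases $M+N$. Induction proves part 1.

**3) The case $Q>0$.** Suppose that $M\ge(G-1)KN$, and regard the BSs as receivers. Generic $T_b$ are injective, so the system is a direct sum of systems of types $((G-1)KN,N)$ and $(M-(G-1)KN,0)$. We omit the second if it is zero.

Both have integer matrices in suitable bases. The second is trivially semistable, and the first is the reflection of a system of type $(0,N)$. Their ratios are $C_1^{\rm A}$ and $C_0^{\rm A}$. The case $N\ge(G-1)M$ is analogous, with ratios $C_1^{\rm B}$ and $C_0^{\rm B}$.

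In all other cases, both reflected types are positive. Condition (24) fails, because
$$2Q=M\big(2M-(G-1)KN\big)+KN\big(2N-(G-1)M\big).$$
So one reflection decreases $M+N$. Apply induction to the smaller type, and reflect its summands back. Their maps $T_b$ are surjective, since those of the direct sum are.

Reflection at the BSs exchanges the ratios $C_{n-1}^{\rm B}$ and $C_n^{\rm A}$. Reflection at the users exchanges $C_{n-1}^{\rm A}$ and $C_n^{\rm B}$. Consecutive terms thus remain consecutive. Clearing denominators proves part 2.

**4) Normal form.** Let $m\ge1$. The stable systems on a component form a nonempty Zariski open set, so one of them has integer coefficients.

Its endomorphisms are scalars. Indeed, subtract an eigenvalue from an endomorphism. The kernel and image are aligned families whose values of $\theta$ add to zero, so stability forces the difference to vanish.

The equivalence class of this system therefore has dimension $\nu(M^2+KN^2)-1$, which is codimension $m$. Choose $m$ coordinate directions complementary to its tangent space. Let these coordinates vary as $f\in\mathbb C^m$, and keep the others fixed.

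Consider the map that applies a change of basis, modulo common scalars, to the resulting system. It is a regular map between smooth varieties of equal dimension, and its differential is invertible at one point. Its image therefore contains a nonempty Zariski open set, and it maps null sets to null sets. Since a.e. $f$ is typical, part 3 follows. ∎
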